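\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\mb}{\int_{\cal C}\frac{d\sigma}{2\pi i}\,}
\newcommand{\re}{{\rm Re}\,}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Non-inclusive gluon decay and the exact large-$\beta_0$\\[4pt]
Sudakov exponent of the thrust distribution}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract:}
The Sudakov exponent of the thrust distribution is calculated exactly in the
large-$\beta_0$ limit. Dressed Gluon Exponentiation has so far treated the gluon as a
massive particle that enters a single hemisphere. We include its decay into opposite
hemispheres and obtain the Borel transform in closed form. The formula reproduces the
Abelian Milan factor and the leading-$N_f$ constants of the two- and three-loop thrust
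soft function. It fixes these constants to all orders, and we give the four-loop one
explicitly. The renormalon structure differs from that of the inclusive approximation.
With $t=1\,-$ thrust, there is a $1/(Qt)^2$ renormalon, so the argument for the
suppression of the even central moments of the shape-function fails. All further
large-angle renormalons are double poles. For the joint distribution of the two
hemisphere masses we compute the residue of the leading renormalon and find that, in
this limit, a shift does not remove it.}

\section{Introduction}

Near the two-jet limit the distribution of $t=1\,-$ thrust in $e^+e^-$ annihilation is
controlled by Sudakov logs, which exponentiate under a Laplace transform~\cite{CTTW},
and by power corrections in $\Lambda/Qt$, which build up a shape-function~\cite{KS}.
Infrared renormalons~\cite{Beneke} connect the two. The sub-leading logs grow
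factorially, and the ambiguity of their sum indicates which power corrections must be
present.

Gardi and Rathsman~\cite{GR} made this connection quantitative by Dressed Gluon
Exponentiation (DGE). Write the Laplace transform of $\sigma^{-1}d\sigma/dt$ at large
$\nu$ as $\exp{\cal S}(Q^2,\nu)$. Let $\beta_0=\frac{11}{12}C_A-\frac13T_FN_f$,
$A=\beta_0\alpha_s/\pi$ and $\bar A(Q^2)=1/\ln(Q^2/\Lb^2)$, with
$\Lb^2=e^{5/3}\Lambda^2_{\MSb}$. Up to $\nu$-independent terms, the large-$\beta_0$
exponent has the form
\begin{align}
{\cal S}&=\frac{C_F}{\beta_0}\int_0^\infty dz\left(\frac{\Lb^2}{Q^2}\right)^{z}
\frac{\sin\pi z}{\pi z}\,B_\nu(z),\label{S}\\
B_\nu(z)&=\frac2z\left[M(z)\,\nu^{2z}\Gamma(-2z)+\frac1{2z}\right]
-\left(\frac2z+\frac1{1-z}+\frac1{2-z}\right)\left[\nu^z\Gamma(-z)+\frac1z\right].
\label{B}
\end{align}
The first term describes large-angle emission and the second collinear emission. The
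result of~\cite{GR} is eq.~(\ref{B}) with $M(z)=1$. The large-angle renormalons are then
simple poles at $z=\frac12,\frac32,\ldots$, with none at the integers. From this it was
concluded that the even central moments of the shape-function are suppressed.

Setting $M=1$ is an approximation even at large $\beta_0$. It assigns both decay
products of the gluon to the hemisphere of their parent, which is not always where they
go~\cite{NS}. The same inclusive approximation underlies later applications of DGE to
event shapes~\cite{GR2,Agarwal}.

What is known about the non-inclusive correction to the thrust exponent concerns two
points of the Borel plane. At $z=\frac12$ it is the Milan factor~\cite{Milan}, whose
Abelian value is $15\pi^2/128$~\cite{DMS}; this analysis of the $1/Q$ correction has been
extended to three jets~\cite{Caola}. At $z=0$ the first two non-trivial Taylor
coefficients are contained in the soft function at two~\cite{twoloop} and
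three~\cite{threeloop} loops. Gracia and Mateu~\cite{GM} obtained the hard and jet
functions and the anomalous dimensions to all orders at large $\beta_0$. They left the
soft function open because it requires integrals of two-loop complexity. To our
knowledge it has not been calculated since.

Here we calculate the whole function. The result is
\begin{equation}
\boxed{\;M(z)=z^2\left[U(z)\,\frac{\pi^2}{\sin^2\pi z}+V(z)\,\Sigma(z)+Y(z)\right],
\qquad
\Sigma(z)=\sum_{m=1}^\infty\frac{(1-2z)_{m-1}}{(1-z)_m\,(m-2z)}\;}
\label{main}
\end{equation}
where $(x)_m=\Gamma(x+m)/\Gamma(x)$ and
\begin{align}
U&=\frac{3(2+z)}{2(1+2z)(3+2z)},\qquad
V=(z-1)^3+\frac{3(z-1)}{1+2z}+\frac6{(1+z)(3+2z)},\label{UV}\\
Y&=\frac z2-\frac74+\frac{13}{6z}+\frac6{1+z}-\frac3{2(1+z)^2}
-\frac9{2(1+2z)}-\frac{22}{3(3+2z)}-\frac1{4(1-2z)}.\label{Y}
\end{align}
The series is a ${}_3F_2$ of unit argument and converges for $\re z>-1$. It therefore
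covers both the perturbative expansion and all the infrared renormalons.

Section~2 expresses $M(z)$ as a convergent phase-space integral. Section~3 evaluates it,
finds its singularities and extends the analysis to two hemisphere masses. In section~4
we expand the result, compare with fixed-order calculations and obtain the four-loop
term. Section~5 discusses the consequences and the limitations, and section~6 concludes.

\section{Thrust distribution from a resolved dressed gluon}

We first identify the part of the exponent that depends on the decay of the gluon
(sec.~2.1) and then construct its Borel representation (sec.~2.2).

\subsection{The quark-pair cut}

We rely on the standard factorisation of the two-jet limit~\cite{KS,SCET}. Up to powers
of $1/\nu$, $\exp{\cal S}$ is the product of a $\nu$-independent hard function, two
inclusive jet functions and a soft function $\tilde S$. The last is the average of
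$e^{-\nu t}$ over the radiation from two Wilson lines along $n$ and $\bar n$, with
\begin{equation}
Qt=\sum_i\min(k_i^+,k_i^-),\qquad k^+=n\cdot k,\quad k^-=\bar n\cdot k,\quad
n\cdot\bar n=2.
\label{meas}
\end{equation}
The large-$\beta_0$ limit keeps the terms $C_FN_f^{L-1}\alpha_s^L$ of the exponent, with
$T_FN_f\to-3\beta_0$. They come from a single chain of quark bubbles. The hard and jet
functions are inclusive over the cuts of this chain, so the massive-gluon calculation
of~\cite{GR} treats them exactly. The same holds for the virtual and one-gluon cuts of
$\tilde S$. Only the cut through a quark pair, of total momentum $q=k_1+k_2$, needs a
correction, because there~\cite{GR} replaces (\ref{meas}) by $\min(q^+,q^-)$. The
separation into an inclusive part and a finite remainder goes back to~\cite{NS,Milan}.
It was applied to fixed-order soft functions in~\cite{Gritschacher,Buonocore}.

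Define $x=k_1^+/q^+$, $y=k_1^-/q^-$, $\bar x=1-x$ and so on, and let $\phi$ be the
relative azimuth of the pair. Then
\begin{equation}
\rho\equiv\frac{q^2}{q^+q^-}=x\bar y+y\bar x-2\sqrt{x\bar xy\bar y}\,\cos\phi .
\end{equation}
The eikonal current $J=n/q^+-\bar n/q^-$ obeys $J\cdot k_1=-J\cdot k_2=x-y$ and
$J^2=-4/(q^+q^-)$. The squared amplitude is therefore
$8g^4C_FT_FN_f\,[\rho-(x-y)^2]/q^4$. The two-particle phase space is
$(4\pi)^{-4}q^+q^-dq^+dq^-dx\,dy\,d\phi/2\pi$. The uncut bubbles turn the couplings into
running couplings at $-q^2$, so the emission probability is
\begin{equation}
dP=-\frac{3C_F}{2\beta_0}\,\big|\bar A(-q^2)\big|^2\,\frac{dq^+dq^-}{q^+q^-}\,
dx\,dy\,\frac{d\phi}{2\pi}\,\frac{\rho-(x-y)^2}{\rho^2},
\label{dP}
\end{equation}
where, order by order in $\bar A(Q^2)$,
\begin{equation}
\big|\bar A(-q^2)\big|^2=\frac1{\ln^2(q^2/\Lb^2)+\pi^2}
=\int_0^\infty dz\,\frac{\sin\pi z}{\pi}\left(\frac{\Lb^2}{\rho\,q^+q^-}\right)^{z}.
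\label{coupling}
\end{equation}

\subsection{Borel representation of the non-inclusive correction}

By the symmetry $k_1\leftrightarrow k_2$ we take $x<y$ and double the result. Put
$a=x$, $b=\bar y$, $d=y-x=1-a-b$ and $\omega=ab/d$. Then
$\rho=d\,(\chi-\sqrt{\chi^2-1}\cos\phi)$ with $\chi=1+2\omega$, and Laplace's integral for
the Legendre function gives
\begin{equation}
W(a,b)\equiv\int\frac{d\phi}{2\pi}\,\frac{\rho-d^2}{\rho^{2+z}}
=d^{-1-z}\left[P_z(1+2\omega)-d\,P_{1+z}(1+2\omega)\right].
\label{W}
\end{equation}
Next write $q^\pm=m_Te^{\mp\eta}$. The two partons are in opposite hemispheres when
$\eta_1<\eta<\eta_2$, where $e^{2\eta_1}=a/\bar b<1$ and $e^{2\eta_2}=\bar a/b>1$. In this
interval $Qt=m_Tf$ with $f=ae^{-\eta}+be^{\eta}$, whereas the inclusive value is
$m_Tf_0$ with $f_0=e^{-|\eta|}$. Outside it the two agree. For $\re z<\frac12$,
\[
\int_0^\infty\frac{2\,dm_T}{m_T^{1+2z}}\left(e^{-\nu m_Tf/Q}-e^{-\nu m_Tf_0/Q}\right)
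=2\,\Gamma(-2z)\left(\frac\nu Q\right)^{2z}\left(f^{2z}-f_0^{2z}\right).
\]
The correction thus has the same $\nu$ dependence as the inclusive large-angle term.
Collecting the factors in (\ref{dP}) and (\ref{coupling}), we obtain eq.~(\ref{B}) with
\begin{equation}
M(z)=1-3z^2\!\!\int\limits_{a+b<1}\!\!da\,db\;W\,G,\qquad
G=\int_{\eta_1}^{\eta_2}d\eta\left[(ae^{-\eta}+be^\eta)^{2z}-e^{-2z|\eta|}\right].
\label{Mint}
\end{equation}
If $t$ is held fixed instead, the $m_T$ integral gives $2f^{2z}/[t\,(Qt)^{2z}]$. The
large-angle part of the single dressed gluon distribution $t\,\sigma^{-1}d\sigma/dt$ is
then given by (\ref{S}) with
\begin{equation}
B_\nu(z)\longrightarrow\frac2z\,M(z)\,t^{-2z}.
\label{tspace}
\end{equation}

It is convenient to trade $b$ for $\omega\in(0,\infty)$. One has
$b=\bar a\omega/(a+\omega)$, $d=a\bar a/(a+\omega)$ and
\begin{gather}
(ab)^z\,W\,da\,db=\omega^z\left[\frac{P_z(1+2\omega)}{a+\omega}
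-\frac{a\bar a\,P_{1+z}(1+2\omega)}{(a+\omega)^2}\right]da\,d\omega,\label{measure}\\
e^{2\eta_1}=\frac{a+\omega}{1+\omega},\qquad e^{2\eta_2}=\frac{a+\omega}\omega.
\label{etas}
\end{gather}
These variables make the convergence of (\ref{Mint}) explicit. Let
$z_r=\re z>-\frac12$. For $\omega>1$ the density of $W\,da\,db$ is
${\cal O}\big((a\bar a)^{-z_r}\omega^{2z_r-1}\big)$. Here $G={\cal O}(\omega^{-2})$
uniformly in $a$, since the $\eta$ interval has length ${\cal O}(1/\omega)$ and the
integrand vanishes at its ends. For $\omega<1$ the density is
${\cal O}\big((a\bar a)^{-z_r}(a+\omega)^{z_r-1}\big)$, and $2\sqrt{ab}\le f\le f_0\le1$
implies $|G|\le\ln(1+1/\omega)\max\{1,(4ab)^{z_r}\}$. Hence (\ref{Mint}) converges
absolutely and is analytic for $-\frac12<\re z<1$. In particular the correction is finite
in four dimensions at every order in the coupling.

\section{The exponent}

We evaluate (\ref{Mint}) for $-\frac12<z<0$ and continue the result analytically. The
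calculation is possible because the rapidity integral separates into a function of $a$
and a function of $b$.

\subsection{Reduction to a single Barnes integral}

We begin by absorbing the $1$ in (\ref{Mint}) into the integral. Regard $2x-1$ and $2y-1$
as the components along a fixed axis of two unit vectors $\vec n_1$, $\vec n_2$ with
relative azimuth $\phi$. The measure $dx\,dy\,d\phi/2\pi$ is then uniform on the two
spheres, and $\rho=|\vec n_1-\vec n_2|^2/4$. So $\rho$ is uniform on $(0,1)$, and at fixed
$\rho$ the average of $(x-y)^2$ is $\rho/3$. It follows that
\begin{equation}
\int\limits_{a+b<1}\!\!da\,db\,W=\frac12\cdot\frac23\int_0^1\frac{d\rho}{\rho^{1+z}}
=-\frac1{3z},\qquad
M(z)=-3z^2\!\!\int\limits_{a+b<1}\!\!da\,db\,W\left(G+\frac1z\right).
\end{equation}
In the first term of $G$ substitute $s=ae^{-\eta}/f$. Then $f^2=ab/(s\bar s)$ and
$d\eta=-ds/(2s\bar s)$, and $s$ runs from $\bar b$ to $a$. The second term of $G$ is
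$[(a/\bar b)^z+(b/\bar a)^z-2]/(2z)$. Together they give
\begin{equation}
G+\frac1z=(ab)^z\left[\Phi(a)+\Phi(b)\right],\qquad
\Phi(a)=\frac{(a\bar a)^{-z}}{2z}+\frac12\int_a^{1/2}\frac{ds}{(s\bar s)^{1+z}}.
\end{equation}
Since $W$ is symmetric in $a$ and $b$,
\begin{equation}
M(z)=-6z^2\int_0^1da\,\Phi(a)\,w(a),
\label{Phiw}
\end{equation}
where $w(a)\,da$ is the integral of (\ref{measure}) over $\omega$.

The Barnes representation of $P_z(1+2\omega)={}_2F_1(-z,1+z;1;-\omega)$ is
\begin{equation}
\omega^zP_z(1+2\omega)=\mb m(\sigma)\,\omega^{-\sigma},\qquad
m(\sigma)=\frac{\Gamma(z+\sigma)\Gamma(-2z-\sigma)\Gamma(1-\sigma)}
{\Gamma(-z)\Gamma(1+z)\Gamma(1-z-\sigma)}.
\end{equation}
That of $\omega^zP_{1+z}(1+2\omega)$ has the extra factor $(1-\sigma)/(1+2z+\sigma)$.
Throughout, $\cal C$ runs upwards, with the points $-k$ and $-z-k$ on its left and the
points $1+k$ and $-2-2z+k$ on its right, for $k=0,1,2,\ldots$. The contour can be deformed
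into the strip $0<\re\sigma<1$ for $P_z$ and into $|\re\sigma|<1$ for $P_{1+z}$. In these
strips the $\omega$ integrals converge, and they give
\begin{equation}
w(a)=\mb\frac{\pi\,m(\sigma)}{\sin\pi\sigma}
\left[a^{-\sigma}-\frac{\sigma(1-\sigma)}{1+2z+\sigma}
\left(a^{-\sigma}-a^{1-\sigma}\right)\right].
\end{equation}
In the term with $a^{1-\sigma}$ we shift $\sigma\to\sigma+1$, using
$m(\sigma+1)/m(\sigma)=-(z+\sigma)^2/[\sigma(1+2z+\sigma)]$. The square bracket becomes
$a^{-\sigma}$ times
\[
1-\frac{\sigma(1-\sigma)}{1+2z+\sigma}
-\frac{(z+\sigma)^2(1+\sigma)}{(1+2z+\sigma)(2+2z+\sigma)}
=\frac{N(\sigma)}{(1+2z+\sigma)(2+2z+\sigma)},
\]
with
\begin{equation}
N(\sigma)=\sigma^2+(1-z^2)\,\sigma+2+6z+3z^2 .
\end{equation}
Returning the shifted contour to $\cal C$ crosses one pole, at $\sigma=0$. Including its
residue,
\begin{gather}
w(a)=\frac1{\Gamma(-z)\Gamma(1+z)}\mb H(\sigma)N(\sigma)\,a^{-\sigma}
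-\frac{\Gamma(-2-2z)}{\Gamma(-z)^2},\label{w}\\
H(\sigma)=E(\sigma)\,\frac{\Gamma(-2-2z-\sigma)}{\Gamma(1-z-\sigma)},\qquad
E(\sigma)=\Gamma(\sigma)\Gamma(z+\sigma)\Gamma(1-\sigma)^2.\nonumber
\end{gather}

\subsection{Evaluation of the Borel function}

From the definition of $\Phi$ we have $\Phi'(a)=-a^{-1-z}\bar a^{-z}$, and integration by
parts gives
\begin{equation}
\int_0^1da\,a^{-\sigma}\Phi(a)=\frac1{1-\sigma}\left[\Phi(1)
+\frac{\Gamma(1-z-\sigma)\Gamma(1-z)}{\Gamma(2-2z-\sigma)}\right],\qquad
\Phi(1)=-\frac{\Gamma(-z)^2}{4\Gamma(-2z)}.
\end{equation}
At $\sigma=0$ this equals $\Phi(1)/(1-2z)$. The integrand of (\ref{w}) decays
exponentially along $\cal C$, so we may insert it in (\ref{Phiw}) and integrate over $a$
first:
\begin{equation}
\frac{M(z)}{z^2}=T_1+T_2-\frac3{4(1+z)(1-4z^2)},
\label{split}
\end{equation}
where, with $p_i=1-2z-i$,
\begin{equation}
T_1=\frac{-6\,\Phi(1)}{\Gamma(-z)\Gamma(1+z)}\mb\frac{HN}{1-\sigma},\qquad
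T_2=\frac{6z}{\Gamma(1+z)}\mb\frac{EN}{(1-\sigma)\prod_{i=0}^3(p_i-\sigma)}.
\end{equation}
The first integral follows from Barnes' second lemma (Appendix~A):
\begin{equation}
T_1=U(z)\left[\psi'(-z)-\psi'(3+z)\right]-\frac{3(4+z)}{4(1+z)(2+z)(1+2z)}.
\label{T1}
\end{equation}
The second reduces by partial fractions to the function
\begin{equation}
j(p)\equiv\frac1{\Gamma(1+z)}\mb\frac{E(\sigma)}{p-\sigma}
=\sum_{k=0}^\infty\frac{(p)_k}{(p+z)_{k+1}\,(p+k)},
\label{j}
\end{equation}
where $p$ lies to the right of $\cal C$. This series and the recursion
\begin{equation}
(p+z)\,j(p)=p\,j(p+1)+\frac1p
\label{rec}
\end{equation}
are also derived in Appendix~A. Explicitly, $T_2=2U\,j(1)+\sum_iv_i\,j(p_i)$ with
$j(1)=\psi'(1+z)$ and
\begin{align*}
v_0&=-(2+3z^2+z^3),& j(p_0)&=\Sigma(z),\\
v_1&=\frac{3z(2+4z+7z^2+2z^3)}{1+2z},& j(p_1)&=2\,\Sigma(z)+\frac1{2z^2},\\
v_2&=-3z(1+3z+z^2),& j(p_2)&=\frac{1+2z}{1+z}\,j(p_1)+\frac1{(1+z)(1+2z)},\\
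v_3&=\frac{z(2+z)^2(1+2z)}{3+2z},& j(p_3)&=\frac{2+2z}{2+z}\,j(p_2)+\frac1{(2+z)(2+2z)}.
\end{align*}
In (\ref{split}) the trigamma functions combine by the reflection formula,
\[
\psi'(-z)-\psi'(3+z)+2\psi'(1+z)=\frac{\pi^2}{\sin^2\pi z}+\frac1{(1+z)^2}+\frac1{(2+z)^2}.
\]
The coefficient of $\Sigma$ adds up to $V$ of eq.~(\ref{UV}), and the remaining rational
terms add up to $Y$ of eq.~(\ref{Y}). This establishes eq.~(\ref{main}).

\subsection{Power-corrections}

The $\nu$-dependent large-angle part of the integrand of (\ref{S}) is
\begin{equation}
{\cal B}(z)\equiv\frac{\sin\pi z}{\pi z}\,\frac2z\,\Gamma(-2z)\,\nu^{2z}M(z)
=-\frac{\nu^{2z}}{\Gamma(1+2z)\cos\pi z}\,\frac{M(z)}{z^2}.
\label{Bla}
\end{equation}
Its singularities can be read off from (\ref{main}), because at any given point only
finitely many terms of $\Sigma$ are singular. Near $z=n/2$ we write $\delta=n/2-z$.

At $z=\frac12$ only the first term of $\Sigma$ survives. One finds
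$V\Sigma=\frac1{8\delta}-\frac{25}{12}+{\cal O}(\delta)$, which cancels against $Y$. Thus
\begin{equation}
M(\tfrac12)=\frac{\pi^2}4\,U(\tfrac12)=\frac{15\pi^2}{128},\qquad
{\cal B}\simeq-\frac{15\pi}{32}\,\frac\nu{\frac12-z}.
\label{milan}
\end{equation}
This is the Abelian Milan factor~\cite{DMS}, which was not used as an input.

At $z=1$ we have $\Sigma=-\frac1{2\delta^2}+\frac1{2\delta}+{\cal O}(1)$,
$U=\frac3{10}+\frac{11}{50}\delta+\ldots$ and $V=\frac35-\frac{23}{50}\delta+\ldots$. The
double pole cancels and a simple pole remains:
\begin{equation}
M\simeq\frac3{4(1-z)},\qquad{\cal B}\simeq\frac38\,\frac{\nu^2}{1-z}.
\label{pole1}
\end{equation}
This renormalon is absent in the inclusive approximation. The collinear term of
(\ref{B}) cannot cancel it, since its residue at $z=1$ is linear in $\nu$.

At $z=\frac32$ we have $\Sigma=-\frac8{3\delta}+\frac{25}9+{\cal O}(\delta)$, and
\begin{equation}
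\frac{M}{z^2}=-\frac{12}{5\delta}+\frac{28}5+\frac{7\pi^2}{32}+{\cal O}(\delta),
\label{pole32}
\end{equation}
so $\cal B$ has a double pole. Appendix~B confirms the residues of $M$ at $z=1$ and
$z=\frac32$ directly from the phase-space integral. It also shows their origin: a nearly
collinear pair that straddles the boundary between the hemispheres.

For general $n$ the leading singularity of $\Sigma$ comes from the term $m=n$:
\[
\Sigma\simeq\frac{n!}{4\,\Gamma(1+n/2)^2}\times
\begin{cases}\pi\sin(\pi n/2)/\delta,& n\ \text{odd},\\
\cos(\pi n/2)/\delta^2,& n\ \text{even}.\end{cases}
\]
Therefore, for every integer $n\ge3$,
\begin{equation}
{\cal B}\simeq-\left[\frac{V(n/2)}{4\,\Gamma(1+n/2)^2}
+\cos\frac{\pi n}2\;\frac{U(n/2)}{n!}\right]\frac{\nu^n}{(n/2-z)^2}.
\label{double}
\end{equation}
The bracket is strictly positive. For odd $n$ this is because $V(z)>0$ when $z\ge1$. For
even $n\ge4$ it follows from $V>1>U>0$ and $n!>4\,\Gamma(1+n/2)^2$. Eq.~(\ref{main}) has
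no other singularities with $\re z>0$, so the list is complete.

The factor $M$ does not spoil the convergence of the Borel integral at infinity. The
$m$-th term of $\Sigma$ can be written as
\begin{equation}
\frac1{(m-z)(m-2z)}\prod_{l=1}^{m-1}\left(1-\frac z{l-z}\right).
\label{term}
\end{equation}
On a ray with $0<|\arg z|<\pi/2$ each factor of the product is bounded, and its modulus is
at most~1 once $l\ge3|z|/(2\cos\arg z)$. Hence $M$ grows at most exponentially, and
$1/\Gamma(1+2z)$ in (\ref{Bla}) dominates.

Define the ambiguity $\Delta{\cal S}$ as minus the sum of the residues of the integrand
of (\ref{S}) at $z>0$. In terms of $X=\nu\Lb/Q$, its large-angle part is
\begin{equation}
\Delta{\cal S}=\frac{C_F}{\beta_0}\left[-\frac{15\pi}{32}X+\frac38X^2
+\frac{X^3}\pi\left(\frac45\ln\left(Xe^{\gamma_E}\right)-\frac8{15}+\frac{7\pi^2}{192}\right)
+{\cal O}(X^4\ln X)\right].
\label{amb}
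\end{equation}
For $M=1$ the square bracket would be $-\frac4\pi X+\frac2{27\pi}X^3+{\cal O}(X^5)$.

\subsection{Two hemisphere masses}

Let $\nu_R,\nu_L>0$ be conjugate to the two squared hemisphere masses, in units of $Q^2$.
The thrust corresponds to $\nu_R=\nu_L$. The steps of sec.~2.2 are unchanged, except that
$\nu^{2z}M(z)$ is replaced by
\begin{align}
{\cal M}(z)&=\frac{\nu_R^{2z}+\nu_L^{2z}}2-3z^2\!\!\int\limits_{a+b<1}\!\!da\,db\;W\,G_2,
\label{M2}\\
G_2&=\int_{\eta_1}^{\eta_2}\!d\eta\,(\nu_Rae^{-\eta}+\nu_Lbe^\eta)^{2z}
-\int_{\eta_1}^0\!d\eta\,(\nu_Le^{\eta})^{2z}-\int_0^{\eta_2}\!d\eta\,(\nu_Re^{-\eta})^{2z}.
\nonumber
\end{align}
For $\re z>0$ and large $\omega$, eqs.~(\ref{measure}) and (\ref{etas}) give, uniformly in
$a$,
\[
W\,da\,db=(a\bar a)^{-z}\omega^{2z-1}\left[C_z(a)+{\cal O}(\omega^{-1})\right]da\,d\omega,
\qquad G_2=\frac{D_z(a)}{2\omega}+{\cal O}(\omega^{-2}),
\]
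where
\begin{align}
C_z(a)&=\frac{4^z\,\Gamma(z+\frac12)}{\sqrt\pi\,\Gamma(1+z)}
\left[1-\frac{2+4z}{1+z}\,a\bar a\right],\label{Cz}\\
D_z(a)&=(a\nu_R+\bar a\nu_L)^{2z}-a\nu_R^{2z}-\bar a\nu_L^{2z}.\nonumber
\end{align}
The $1/\omega$ term of $G_2$ is absent for the thrust. We subtract the product of the two
leading terms in the region $\omega>1$ and add back its contribution to $\cal M$,
\begin{equation}
-\frac{3z^2}{2(1-2z)}\int_0^1da\,(a\bar a)^{-z}\,C_z(a)\,D_z(a).
\label{edge}
\end{equation}
The subtracted integral is analytic for $0<\re z<1$. At $z=\frac12$ the subtraction
vanishes, because $D_{1/2}=0$, and $G_2$ is linear in $\nu_R$ and $\nu_L$. By symmetry,
this integral and the first term of (\ref{M2}) then add up to
$\frac12(\nu_R+\nu_L)M(\frac12)$. In (\ref{edge}), however, the zero of $D_z$ meets a pole
and leaves
\begin{equation}
\frac3{2\pi}\int_0^1\frac{da}{\sqrt{a\bar a}}\left(1-\frac83a\bar a\right)
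\left[\nu_a\ln\nu_a-a\,\nu_R\ln\nu_R-\bar a\,\nu_L\ln\nu_L\right],\qquad
\nu_a=a\nu_R+\bar a\nu_L .
\label{convex}
\end{equation}
To evaluate this, set $\nu_{R,L}=c\,(1\pm r)^2$ and $a=(1+\cos\theta)/2$. The weight,
including the prefactor, becomes $(2+\cos2\theta)\,d\theta/2\pi$ on $(0,\pi)$. Also
$\nu_a=c\,|1+re^{i\theta}|^2$, and
$\ln(\nu_a/c)=-2\sum_k(-r)^k\cos(k\theta)/k$, of which only $k\le3$ contribute. The result
is
\begin{gather}
{\cal M}(\tfrac12)=\frac{\nu_R+\nu_L}2\left[\frac{15\pi^2}{128}+h(r)\right],\qquad
r=\frac{\sqrt{\nu_R}-\sqrt{\nu_L}}{\sqrt{\nu_R}+\sqrt{\nu_L}},\label{hemi}\\
h(r)=\frac{\frac94r^2-\frac1{12}r^4-(1+r)^2\ln(1+r)-(1-r)^2\ln(1-r)}{1+r^2}.\nonumber
\end{gather}
Convexity of $\nu\ln\nu$ in (\ref{convex}) shows that $h<0$ for all $r\ne0$. The square
bracket equals $1.157$ at $r=0$ and tends to
$\frac{15\pi^2}{128}+\frac{13}{12}-2\ln2=0.854$ as $|r|\to1$. A shift of the two masses
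changes the exponent by a linear function of $\nu_R$ and $\nu_L$. It therefore cannot
cancel the residue (\ref{hemi}).

The effect survives the projection onto the heavy jet mass $\rho_H$. Its single dressed
gluon distribution follows from (\ref{Mint}) and (\ref{tspace}) with
$f=\max(ae^{-\eta},be^\eta)$. Then $D_z=\max(a,\bar a)^{2z}-1$, which does not vanish at
$z=\frac12$, and (\ref{edge}) has the pole $(\frac14-\frac7{12\pi})/(\frac12-z)$. The
corresponding ambiguity is
\begin{equation}
\Delta\!\left[\frac{\rho_H}\sigma\frac{d\sigma}{d\rho_H}\right]
=\frac{C_F}{\beta_0}\,\frac2\pi\left(1-\frac7{3\pi}\right)\frac{\Lb}{Q\rho_H}.
\label{hjm}
\end{equation}
At this order in $1/\beta_0$ a shift contributes only at $\rho_H=0$.

\section{Relation to fixed logarithmic accuracy and to fixed-order results}

We now expand (\ref{main}) around $z=0$. This shows where the inclusive approximation
first fails and provides two further checks.

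\subsection{Sub-leading logs}

Expanding (\ref{term}) in powers of $z$ gives multiple zeta values,
\[
\Sigma(z)=\sum_{l\ge1}\ \sum_{k_1\ge2,\;k_2,\ldots,k_l\ge1}(-1)^{l-1}\,(2^{k_1-1}-1)\,
\zeta(k_1,\ldots,k_l)\,z^{k_1+\ldots+k_l-2},
\]
where $k_1$ belongs to the largest summation index. We use the sum theorem (the values of
fixed weight $k$ and fixed depth add up to $\zeta_k$) and the standard evaluations
$\zeta(3,1)=\frac14\zeta_4$, $\zeta(4,1)=\zeta(3,1,1)=2\zeta_5-\zeta_2\zeta_3$ and
$\zeta(3,2)=3\zeta_2\zeta_3-\frac{11}2\zeta_5$. They give
$\Sigma=\zeta_2+2\zeta_3z+\frac{13}2\zeta_4z^2+(17\zeta_5-2\zeta_2\zeta_3)z^3+\ldots$, and
\begin{align}
M(z)={}&1+\left(-\tfrac43+\tfrac{13}3\zeta_2-4\zeta_3\right)z^3
+\left(-\tfrac{11}{18}-\tfrac{71}9\zeta_2+\tfrac{52}3\zeta_3-7\zeta_4\right)z^4\nonumber\\
&+\left(-\tfrac{34}{27}+\tfrac{385}{27}\zeta_2-\tfrac{302}9\zeta_3+\tfrac{130}3\zeta_4
+4\zeta_2\zeta_3-34\zeta_5\right)z^5+\ldots
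\label{taylor}
\end{align}
The terms of order $z$ and $z^2$ cancel, as they must, since $G={\cal O}(z)$ in
(\ref{Mint}).

As in~\cite{GR}, write ${\cal S}=(C_F/\beta_0)\sum_k\bar A^{k-2}f_k(\xi)$ with
$\xi=\bar A\ln\nu$. Let $\mu_j$ be the Taylor coefficients of
$M(z)\,\Gamma(1-2z)\sin(\pi z)/(\pi z)$. Integrating (\ref{Bla}) term by term, the
large-angle part of $f_k$ is
\begin{equation}
-\frac{(k-3)!\;\mu_{k-1}}{(1-2\xi)^{k-2}},\qquad k\ge3 .
\label{fk}
\end{equation}
The inclusive $f_1$, $f_2$ and $f_3$ are thus exact at large $\beta_0$. This is consistent
with the numerical NNLL test in~\cite{GR} and with the equality of the exact and inclusive
anomalous dimensions~\cite{Gritschacher,Buonocore}. The next coefficients change as shown
in table~\ref{tab}.\footnote{Both rows are obtained from the Borel function (\ref{B}). The
large-angle numbers listed in the preprint~\cite{GR} are smaller than the inclusive row by
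$2^{k-3}$. That mismatch is unrelated to the effect studied here.} By (\ref{milan}) the
ratio tends to $15\pi^2/128$ at large $k$.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
 & NNLL & N$^3$LL & N$^4$LL & N$^5$LL\\
\hline
inclusive & 2.311 & 5.361 & 20.02 & 122.5\\
exact     & 2.311 & 6.347 & 21.64 & 142.4\\
ratio     & 1     & 1.184 & 1.081 & 1.162\\
\hline
\end{tabular}
\caption{The coefficients $(k-3)!\,\mu_{k-1}$ of eq.~(\ref{fk}) for $k=3$ through $6$.}
\label{tab}
\end{table}

\subsection{The soft function in the $\MSb$ scheme}

The non-inclusive correction is finite, so only the inclusive soft function is needed in
$4-2\epsilon$ dimensions. We use the standard bubble-chain renormalisation, in the form
given in~\cite{GM}. The bare coupling is $A_0=\epsilon A/(\epsilon+A)$, and each bubble
supplies a factor $A_0\,(-\mu^2/q^2)^\epsilon D(\epsilon)/\epsilon$, where
$D=6e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2/\Gamma(4-2\epsilon)$.

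The one-gluon emission density is
$(C_F/\beta_0)A_0\,(\mu^2e^{\gamma_E}/q_T^2)^{\epsilon}\,dq^+dq^-/[\Gamma(1-\epsilon)\,q^+q^-]$.
With $n-1$ bubbles and $u=n\epsilon$, the gluon acquires a mass with spectral density
$(q^2)^{-1-u+\epsilon}/[\Gamma(\epsilon-u)\Gamma(1+u-\epsilon)]$, and $q_T^2=q^+q^--q^2$. The
$q^2$ integral is a beta function, and the $q^\pm$ integrals give
$(2/u)\Gamma(-2u)(\nu/Q)^{2u}$. At $\mu=Qe^{-\gamma_E}/\nu$ the bare inclusive result is
therefore
\begin{equation}
\ln\tilde S_{\rm incl}=-\frac{C_F}{\beta_0}\sum_{n=1}^\infty
\left(\frac A{\epsilon+A}\right)^{n}\frac{{\cal G}(\epsilon,n\epsilon)}{n^2\epsilon},\qquad
{\cal G}(\epsilon,u)=\frac{D^{u/\epsilon-1}\,e^{(\epsilon-2u)\gamma_E}\,\Gamma(1-2u)}
{\Gamma(1+u-\epsilon)\,\Gamma(1-u)}.
\end{equation}
Expand ${\cal G}=\sum{\cal G}_{j,m}\epsilon^ju^m$. The finite part at order $A^L$ has
$j+m=L+1$ and involves the sum $\sum_n(-1)^{L-n}\binom{L-1}{n-1}n^{m-2}$. This sum equals
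$(-1)^{L-1}H_L/L$ for $m=0$, where $H_L$ is the harmonic number, and $(-1)^{L-1}/L$ for
$m=1$. It vanishes for $2\le m\le L$ and equals $(L-1)!$ for $m=L+1$. By (\ref{Bla}), the
non-inclusive correction has the Borel transform $-{\cal G}(0,z)\,[M(z)-1]/z^2$ with
respect to $A(\mu^2)$. Adding it, we obtain the renormalised soft function to all orders:
\begin{gather}
\ln\tilde S=C_F\sum_{L=1}^\infty\left(\frac{\alpha_s}{4\pi}\right)^L(T_FN_f)^{L-1}\,c_L,
\nonumber\\
c_L=4\left(-\frac43\right)^{L-1}\left[-(L-1)!\;e_{L+1}
+\frac{(-1)^L}L\left({\cal G}_{L,1}+H_L\,{\cal G}_{L+1,0}\right)\right],
\label{cL}
\end{gather}
where $\sum_je_jz^j={\cal G}(0,z)M(z)$ and lower powers of $N_f$ are omitted. The
coefficients needed through four loops are listed in Appendix~C. They give $c_1=-\pi^2$
and
\begin{align}
c_2&=\frac{80}{81}+\frac{154\pi^2}{27}-\frac{104\zeta_3}9,\\
c_3&=\frac{265408}{6561}-\frac{400\pi^2}{243}-\frac{51904\zeta_3}{243}+\frac{328\pi^4}{1215}.
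\end{align}
These agree term by term with the two- and three-loop calculations; see eq.~(20)
of~\cite{threeloop}. The first new constant is
\begin{align}
c_4={}&-\frac{1458752}{6561}+\frac{136336\pi^2}{2187}-\frac{88352\zeta_3}{243}
+\frac{23264\pi^4}{729}+\frac{224\pi^2\zeta_3}9-\frac{214304\zeta_5}{135}\nonumber\\
\simeq{}&\ 1713.6 .
\label{c4}
\end{align}

\section{Phenomenological implications}

\subsection{Non-perturbative corrections}

In~\cite{GR} the Laplace transform of the shape-function is parametrised as
$\exp(-\sum_n\lambda_nX^n/n!)$, and the pattern of the $\lambda_n$ is inferred from the
ambiguity of the exponent. Applied to the exact exponent, the same reasoning leads to
three different conclusions.

First, the second moment is not suppressed. By (\ref{amb}), the ambiguities of
$\lambda_1$ and $\lambda_2$ have magnitudes $15\pi/32\simeq1.47$ and $3/4$ in units of
$C_F/\beta_0$. Corrections to a pure shift should thus be expected at relative order
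$\Lb/Qt$, rather than $(\Lb/Qt)^2$. This agrees qualitatively with Belitsky, Korchemsky
and Sterman~\cite{BKS}. Working at ${\cal O}(\alpha_s^2)$ with a cut-off, they found that
gluon pairs correlate the two hemispheres at the level of the second moment.

Second, the terms $X^n\ln X$ with $n\ge3$ cannot be absorbed into constants $\lambda_n$.
Equivalently, the single dressed gluon distribution (\ref{tspace}), which is free of
renormalons for $M=1$, has simple poles at $z=\frac32,2,\frac52,\ldots$. The first of them
gives
\begin{equation}
\Delta\!\left[\frac t\sigma\frac{d\sigma}{dt}\right]
=\frac{C_F}{\beta_0}\,\frac{24}{5\pi}\left(\frac{\Lb}{Qt}\right)^3 .
\end{equation}
A shape-function that compensates this ambiguity by itself needs a power-like tail.

Third, the gap subtraction~\cite{HS} is used to remove the ${\cal O}(\Lambda)$ renormalon
both for the thrust~\cite{Abbate} and for the hemisphere masses~\cite{HMSS}. For the
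thrust, eq.~(\ref{milan}) confirms that the residue has the required form. For the
hemisphere masses, eqs.~(\ref{hemi}) and (\ref{hjm}) show that at large $\beta_0$ part of
the renormalon remains. This part affects the tail of the distribution. It is distinct
from the additional parameter found in~\cite{HMSS} for the first moment of the heavy jet
mass. Power corrections associated with a phase-space boundary are also known for groomed
jets~\cite{HMPS}.

\subsection{Theoretical uncertainty}

The results are exact for the object defined in sec.~2.1: the exponent at leading power
in $1/\nu$ and leading order in $1/\beta_0$. Three limitations apply when they are used
beyond it.
\begin{itemize}
\item Beyond the large-$\beta_0$ limit the residues change, as the Milan factor does, and
the power corrections acquire anomalous dimensions~\cite{anom}. In full QCD the boundary
terms may then differ from the shift by powers of $\alpha_s(Qt)$. An ambiguity also does
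not fix the actual size of a non-perturbative parameter.
\item At leading power the hemisphere boundary is fixed. The new singularities come from
pairs with $q_T\lesssim Qt$ and opening angle of order $\Lb/q_T$, while recoil turns the
thrust axis by an angle of order $q_T/Q$. We therefore expect sub-leading powers to modify
these terms for $t^2\gtrsim\Lb/Q$. This is an estimate, not a derivation. The peak region
$t\sim\Lb/Q$ lies parametrically below that scale.
\item We have made no fit to data and quote no value of $\alpha_s$.
\end{itemize}

\section{Conclusions}

We have removed the inclusive approximation from the dressed-gluon calculation of the
thrust distribution. The decay of the gluon into opposite hemispheres multiplies the
large-angle Borel function by a single function, eq.~(\ref{main}). The Abelian Milan factor
and the leading-$N_f$ two- and three-loop soft constants, previously obtained by separate
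calculations, all follow from it. So do the constants at every higher order,
eqs.~(\ref{cL}) and (\ref{c4}). Together with the hard and jet functions of~\cite{GM}, this
completes the leading-power thrust distribution at large $\beta_0$.

The factorial growth of the sub-leading logs found by Gardi and Rathsman is confirmed,
with its normalisation raised by the Milan factor. Their pattern of sub-leading power
corrections does not survive. The exact exponent has a large-angle renormalon at every
positive multiple of $\frac12$, and from $z=\frac32$ on these are double poles. When the
two hemispheres are weighted differently, the boundary between them contributes already
to the leading renormalon. Finding the size of this contribution in full QCD would be
relevant to determinations of $\alpha_s$ from the heavy jet mass.

\appendix

\section{The two Barnes integrals}

Barnes' second lemma~\cite{Bailey} states that, for
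$s=\alpha_1+\alpha_2+\alpha_3+\gamma_1+\gamma_2$ and a contour that separates the left and
right series of poles,
\[
\int\frac{d\sigma}{2\pi i}\,\frac{\Gamma(\gamma_1+\sigma)\Gamma(\gamma_2+\sigma)}
{\Gamma(s-\sigma)}\prod_{i=1}^3\Gamma(\alpha_i-\sigma)
=\prod_{i=1}^3\frac{\Gamma(\alpha_i+\gamma_1)\Gamma(\alpha_i+\gamma_2)}{\Gamma(s-\alpha_i)}.
\]
For $\alpha_i=(1,1,-2-2z)$, $\gamma_1=\gamma$ and $\gamma_2=1+z-\gamma$ the integral is
\[
K(\gamma)=\frac{\Gamma(1+\gamma)^2\,\Gamma(2+z-\gamma)^2\,\Gamma(\gamma-2-2z)\,
\Gamma(-1-z-\gamma)}{\Gamma(-z)^2\,\Gamma(3+z)}.
\]
To evaluate $T_1$ we decompose
\[
\frac{N(\sigma)}{1-\sigma}=-2\,\frac{(\sigma+z)(\sigma+z+1)}{\sigma-1}+(\sigma+z)+(1+z)(2+z).
\]
Let $Z=\Gamma(-2-2z)\Gamma(1+z)/\Gamma(-z)$. The integrals of $(\sigma+z)H$ and $\sigma H$
are
\[
K(0)=-\frac Z{2+z},\qquad K(1)=-\frac{2Z}{(1+z)(2+z)^2},
\]
and the integral of $H$ is $[K(0)-K(1)]/z$. The first term of the decomposition corresponds
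to $\gamma=\varepsilon-1$ with $\varepsilon\to0$. The lemma has the pole
$\sigma=1-\varepsilon$ on the left of the contour, whereas $\cal C$ has it on the right.
Subtracting its residue,
\begin{align*}
\mb H\,\frac{(\sigma+z)(\sigma+z+1)}{\sigma-1}
&=\lim_{\varepsilon\to0}\left[K(\varepsilon-1)
-\frac{\Gamma(\varepsilon)^2\,\Gamma(3+z-2\varepsilon)\,\Gamma(\varepsilon-3-2z)}
{\Gamma(\varepsilon-z)}\right]\\
&=-Z\,\frac{(1+z)(2+z)}{3+2z}\left[\psi'(-z)-\psi'(3+z)\right].
\end{align*}
Altogether,
\[
\mb\frac{HN}{1-\sigma}=Z\left\{\frac{2(1+z)(2+z)}{3+2z}\left[\psi'(-z)-\psi'(3+z)\right]
-\frac{4+z}{2+z}\right\}.
\]
The prefactor of $T_1$ times $Z$ is $3/[4(1+z)(1+2z)]$, which gives (\ref{T1}).

For $j(p)$, integrate $E(\sigma)(\sigma-1)/(\sigma-p-1)$ along $\cal C$ in two ways, and
denote the integral of $E$ by $E_0$. Partial fractions give $E_0-p\,\Gamma(1+z)\,j(p+1)$.
Alternatively, shift $\sigma\to\sigma+1$. Since $E(\sigma+1)=E(\sigma)(\sigma+z)/\sigma$, the
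integrand becomes $E(\sigma)(\sigma+z)/(\sigma-p)$. Restoring the contour across $\sigma=0$
gives $E_0-\Gamma(1+z)\,[(p+z)\,j(p)-1/p]$. Equating the two expressions proves
(\ref{rec}).

Iterating (\ref{rec}) $k$ times produces the first $k$ terms of (\ref{j}) and the remainder
$j(p+k)\,(p)_k/(p+z)_k$. The remainder is ${\cal O}(k^{-1-z})$, because
$j(p)={\cal O}(1/p)$ at large $p$, and so it tends to zero. For $p=1$ the series is
\[
j(1)=\sum_{k=0}^\infty\frac1{k+1}\int_0^1ds\,s^z\,\bar s^{\,k}
=-\int_0^1ds\,\frac{s^z\ln s}{1-s}=\psi'(1+z).
\]

\section{Direct check of the poles at $z=1$ and $z=\frac32$}

Expand the integrand of (\ref{Mint}) at small $d=y-x$, holding $x_0=(x+y)/2$ fixed, and let
$\kappa=x_0\bar x_0$. For $\eta>0$ one has
$f=e^{-\eta}-2\sqrt{\bar x\bar y}\,\sinh(\eta_2-\eta)$ with
$\eta_2=d/(2\bar x_0)+{\cal O}(d^3)$, and the region $\eta<0$ follows by
$x_0\leftrightarrow\bar x_0$. For $z\ge1$ this gives
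\[
G=-\frac{z\,d^2}{2\kappa}+\frac{z(2z-1)\,d^3}{12\kappa^2}+{\cal O}(d^4),\qquad
W=\kappa^z\,d^{-1-2z}\left[C_z(x_0)+{\cal O}(d^2)\right],
\]
with $C_z$ from (\ref{Cz}). On integration over $d$, a term $d^n$ in $G$ yields the pole
$1/(n-2z)$. Hence
\begin{align*}
z\to1:&\qquad M\simeq\frac3{2(1-z)}\int_0^1dx_0\,(1-3\kappa)=\frac3{4(1-z)},\\
z\to\tfrac32:&\qquad \frac M{z^2}\simeq-\frac3{2(\frac32-z)}\,\frac8\pi
\int_0^1\frac{dx_0}{\sqrt\kappa}\left(1-\frac{16}5\kappa\right)=-\frac{12}{5(\frac32-z)},
\end{align*}
in agreement with (\ref{pole1}) and (\ref{pole32}).

\section{Expansion coefficients}

The inputs to (\ref{cL}) follow from (\ref{taylor}) and from
\begin{gather*}
{\cal G}(0,z)=e^{(5/3-2\gamma_E)z}\,\Gamma(1-2z)\,\frac{\sin\pi z}{\pi z},\qquad
{\cal G}(\epsilon,0)=\frac{e^{\epsilon\gamma_E}}{D(\epsilon)\,\Gamma(1-\epsilon)},\\
\partial_u\ln{\cal G}\big|_{u=0}=\frac{\ln D(\epsilon)}\epsilon+\psi(1)-\psi(1-\epsilon).
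\end{gather*}
They are
\begin{align*}
{\cal G}_{2,0}&=-\tfrac13,\qquad{\cal G}_{3,0}=-\tfrac13+2\zeta_3,\qquad
{\cal G}_{4,0}=-\tfrac13-\tfrac{10}3\zeta_3+3\zeta_4,\\
{\cal G}_{5,0}&=-\tfrac13-\tfrac23\zeta_3-5\zeta_4+6\zeta_5,\\
{\cal G}_{1,1}&=-\tfrac{19}{18}+\tfrac12\zeta_2,\qquad
{\cal G}_{2,1}=-\tfrac{161}{162}-\tfrac56\zeta_2-\tfrac43\zeta_3,\\
{\cal G}_{3,1}&=-\tfrac{1345}{972}-\tfrac16\zeta_2+\tfrac{50}9\zeta_3-\tfrac94\zeta_4,\\
{\cal G}_{4,1}&=-\tfrac{221}{108}-\tfrac16\zeta_2-\tfrac53\zeta_3+\tfrac{35}4\zeta_4
+\zeta_2\zeta_3-\tfrac{26}5\zeta_5,\\
e_2&=\tfrac{25}{18}+\zeta_2,\qquad e_3=-\tfrac{91}{162}+6\zeta_2-\tfrac43\zeta_3,\\
e_4&=-\tfrac{4883}{1944}+\tfrac{13}{18}\zeta_2+\tfrac{136}9\zeta_3-\tfrac94\zeta_4,\\
e_5&=-\tfrac{23459}{5832}+\tfrac{532}{81}\zeta_2-\tfrac{176}{27}\zeta_3+\tfrac{605}{12}\zeta_4
+\tfrac83\zeta_2\zeta_3-\tfrac{138}5\zeta_5 .
\end{align*}

\end{document}
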